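\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\prp}{\mathcal{P}}

\begin{document}

\title{Left-modular elements and a self-dual class of shellable lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite lattice is shellable if and only if each of its
intervals having no nontrivial left-modular element is shellable. The same
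holds for vertex decomposability and for the sequentially Cohen-Macaulay
property. In particular, a lattice is vertex decomposable if every interval
of height at least two has a nontrivial left-modular element. The lattices
with this property form a self-dual class, which properly contains the
modernistic and comodernistic lattices of Schweig and Woodroofe, and which
contains the subgroup lattice of a group exactly when the group is solvable.

We also determine how far the $CL$-labeling of Schweig and Woodroofe extends.
Their left-modular coatoms may be replaced by left-modular elements of
coheight at most two, and this fails for coheight three. Finally, we construct
a comodernistic lattice with no $EL$-labeling. This answers a question of
Schweig and Woodroofe, and is a counterexample to a theorem stated by Li.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many shellings of lattices come from modular elements. Following work of
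Stanley \cite{Sta72,Sta74}, Bj\"orner \cite{Bjo80} shelled the supersolvable
and the semimodular lattices, and Liu \cite{Liu99} shelled every lattice with
a maximal chain of left-modular elements. Schweig and Woodroofe \cite{SW}
brought these results under one hypothesis. They call a lattice
\emph{comodernistic} if each interval $[x,y]$ with $x<y$ has a left-modular
coatom, and \emph{modernistic} if its dual is comodernistic. Their main theorem
\cite[Theorem 1.2]{SW} is that a comodernistic lattice has a $CL$-labeling.

They propose comodernism as a lattice analogue of solvability, and point out
two respects in which it compares poorly with supersolvability. It is not
self-dual, and they did not know whether it yields an $EL$-labeling. In this
paper we settle both matters. For shellability, it turns out not to matter
where in an interval the left-modular element lies. For lexicographic
shellability it does matter, and we find the threshold.

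Throughout, all posets, complexes, graphs and groups are finite.

\subsection{Antimodular intervals and metamodernistic lattices}

An element $m$ of a lattice is \emph{left-modular} if
$(x\vee m)\wedge y=x\vee(m\wedge y)$ for all $x\leq y$. This always holds
for $m=\zero$ and $m=\one$, and we call all other elements \emph{nontrivial}.
When we speak of a left-modular element of an interval, we regard the interval
as a lattice in its own right.

\begin{defn}
A lattice of height at least $2$ is \emph{antimodular} if it has no nontrivial
left-modular element. A lattice is \emph{metamodernistic} if none of its
intervals is antimodular.
\end{defn}

Both notions are self-dual, and modernistic and comodernistic lattices are
metamodernistic. Our main theorem applies to an arbitrary lattice.

\begin{thm}\label{thm:main}
A lattice is shellable if and only if each of its antimodular intervals is
shellable. The same is true with ``shellable'' replaced by ``vertex
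decomposable'', or by ``sequentially Cohen-Macaulay'' over a fixed field.
\end{thm}

\begin{cor}\label{cor:meta}
Every metamodernistic lattice is vertex decomposable, and hence shellable.
\end{cor}

The homotopy type, a cohomology basis and the M\"obius number of a
metamodernistic lattice can be read off from its left-modular elements; see
Proposition~\ref{prop:basis}.

The closest earlier work, besides \cite{SW}, concerns chains of left-modular
elements that need not be maximal. Hersh and Shareshian \cite{HS} obtained
connectivity bounds from a chain of modular elements, using the homotopy
complementation formula of Bj\"orner and Walker \cite{BWal}. (For graded
lattices, that formula also leads quickly to the Cohen-Macaulay case of
Theorem~\ref{thm:main}.) Woodroofe \cite{Woo12} showed that certain skeleta are
then vertex decomposable. He also showed that the whole lattice is vertex
decomposable if consecutive members of a left-modular chain from $\zero$ to
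$\one$ span intervals of height at most $2$. Our strategy of shedding the
vertices that are incomparable with a left-modular element follows that of
\cite[Section 4]{Woo12}. The new point is that the links which arise can be
assembled from intervals of the lattice, with no restriction on their heights.

\subsection{Lexicographic shellings}

The \emph{coheight} of an element $m$ in an interval $[x,y]$ is the height of
$[m,y]$. The main theorem of \cite{SW} is the case of the next result in which
every coheight is $1$.

\begin{thm}\label{thm:CL}
Let $L$ be a lattice in which each interval $[x,y]$ with $x<y$ has a
left-modular element of coheight $1$ or $2$. Then $L$ has a $CL$-labeling.
\end{thm}

We derive this from a necessary and sufficient condition for a lattice with a
left-modular element to have a $CL$-labeling (Theorem~\ref{thm:CLiff}).

One would like to have a $CL$-labeling, or even an $EL$-labeling, for every
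metamodernistic lattice. Neither is possible.

\begin{thm}\label{thm:counter}
There is a graded modernistic lattice $M$ of height $4$, with $48$ elements,
such that
\begin{enumerate}
\item $M$ has no $CL$-labeling, and
\item the comodernistic lattice $M^{*}$ has no $EL$-labeling, even with labels
in an arbitrary poset.
\end{enumerate}
\end{thm}

By part (1), coheight $3$ cannot be allowed in Theorem~\ref{thm:CL}. Also by
part (1), every self-dual class that contains the comodernistic lattices has
members with no $CL$-labeling. By part (2), the conclusion of
Theorem~\ref{thm:CL} cannot be strengthened to an $EL$-labeling, even when all
coheights are $1$.

Part (2) gives a negative answer to the question in \cite[Section 1.2]{SW}. It
contradicts \cite[Theorem 1.2]{Li21}, which asserts that comodernistic lattices
are $EL$-shellable. We locate the gap in that argument in Remark~\ref{rem:Li}.
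For general posets, it was already known that a $CL$-labeling implies neither
an $EL$-labeling \cite{Li19} nor a $CL$-labeling of the dual \cite{BMVW}.

\subsection{Examples and applications}

Two lattices can be glued along an order-preserving map, in a way that includes
both the direct product and the vertical sum. We show in
Proposition~\ref{prop:glue} that gluing preserves shellability and
metamodernism. This gives many metamodernistic lattices that are neither
modernistic nor comodernistic.

Although the new class is larger, it picks out the same groups. Write $L(G)$
for the lattice of subgroups of a group $G$.

\begin{thm}\label{thm:groups}
The lattice $L(G)$ is metamodernistic if and only if $G$ is solvable.
\end{thm}

Thus metamodernism has the features that \cite[Section 5.2]{SW} asks of a
notion of solvable lattice, with vertex decomposability in place of
$EL$-shellability. Theorem~\ref{thm:counter} shows that $EL$-shellability has to
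be given up by any notion that includes the comodernistic lattices.

\subsection{Organization}

Section~\ref{sec:prelim} collects background. We prove Theorem~\ref{thm:main}
in Section~\ref{sec:main}, and Theorem~\ref{thm:CL} in Section~\ref{sec:CL}.
The lattice of Theorem~\ref{thm:counter} is constructed in
Section~\ref{sec:counter}, which can be read directly after the preliminaries.
Section~\ref{sec:apps} treats gluings and subgroup lattices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Posets, lattices, and order complexes}

We write $x\lessdot y$ if $y$ covers $x$, and $P^{*}$ for the dual of a poset
$P$. The \emph{height} of $P$ is the greatest length of a chain in $P$. If $P$
has a least element $\zero$ and a greatest element $\one$, then $\Delta P$ is
the simplicial complex of chains in $P\setminus\{\zero,\one\}$. In particular
$\Delta P=\{\emptyset\}$ if $P$ has height at most $1$. We attribute properties
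of $\Delta P$ to $P$.

A lattice is \emph{semimodular} if $x\wedge y\lessdot x$ implies
$y\lessdot x\vee y$. A lattice of height at most $2$ is modular, so it is
semimodular and all its elements are left-modular.

\subsection{Shellings and shedding vertices}

Shellings are understood in the nonpure sense of \cite{BW96,BW97}. A vertex $v$
of a complex $\Delta$ is a \emph{shedding vertex} if no facet of
$\link_{\Delta}v$ is a facet of the deletion $\Delta\setminus v$. A complex is
\emph{vertex decomposable} if it is a simplex (possibly $\{\emptyset\}$), or if
it has a shedding vertex whose link and deletion are vertex decomposable. Let
$\Delta^{[i]}$ be the subcomplex generated by the $i$-dimensional faces. Then
$\Delta$ is \emph{sequentially Cohen-Macaulay} if $\Delta^{[i]}$ is
Cohen-Macaulay for all $i\leq\dim\Delta$. Vertex decomposable complexes are
shellable, and shellable complexes are sequentially Cohen-Macaulay.

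From now on, $\prp$ denotes any one of these three properties. We need only the
following standard facts.

\begin{lem}\label{lem:P}
Simplices have $\prp$. Moreover:
\begin{enumerate}
\item If $\Delta$ has $\prp$, then so does the link of each face of $\Delta$.
\item If $\Delta_{1}$ and $\Delta_{2}$ have $\prp$, then so does the join
$\Delta_{1}*\Delta_{2}$.
\item If $v$ is a shedding vertex of $\Delta$, and $\link_{\Delta}v$ and
$\Delta\setminus v$ have $\prp$, then $\Delta$ has $\prp$.
\end{enumerate}
\end{lem}

\begin{proof}
For shellability and vertex decomposability, see \cite[Lemma 6]{Wac99} and
\cite[Lemma 3.4, Theorem 3.6, Propositions 3.7 and 3.8]{Woo11}. For the
sequentially Cohen-Macaulay property, (1) and (2) are in \cite{BWW}. To see (3),
put $\Lambda=\link_{\Delta}v$. If $\Lambda$ has no face of dimension $i-1$, then
$\Delta^{[i]}=(\Delta\setminus v)^{[i]}$. Otherwise
\[
\Delta^{[i]}=(\Delta\setminus v)^{[i]}\cup\bigl(v*\Lambda^{[i-1]}\bigr),
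\]
and the shedding condition shows that the two pieces intersect in
$\Lambda^{[i-1]}$. By the Mayer-Vietoris sequence, a union of two Cohen-Macaulay
complexes of dimension $i$ that meet in a Cohen-Macaulay complex of dimension
$i-1$ is Cohen-Macaulay.
\end{proof}

\subsection{$CL$-labelings and $EL$-labelings}

Let $P$ be a poset with a least element $\zero$. It will be convenient not to
require a greatest element. A \emph{root} for a cover $x\lessdot y$, or for an
interval $[x,y]$, is a maximal chain $\mathbf{r}$ of $[\zero,x]$. A
\emph{chain-edge labeling} assigns an element of a totally ordered set to each
rooted cover. Each maximal chain of a rooted interval $[x,y]_{\mathbf{r}}$ then
carries a word, where a cover on the chain is rooted by $\mathbf{r}$ together
with the part of the chain below it. The chain is \emph{increasing} if its word
is strictly increasing.

The labeling is a \emph{$CL$-labeling} if every rooted interval has exactly one
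increasing maximal chain, and this chain strictly precedes all the other maximal
chains lexicographically. It is an \emph{$EL$-labeling} if in addition the labels
do not depend on roots. A bounded poset with a $CL$-labeling is shellable
\cite{BW96}. The following reformulation goes back to
\cite[Proposition 2.5]{Bjo80}.

\begin{lem}\label{lem:first}
Suppose that every rooted interval has exactly one increasing maximal chain.
Then the labeling is a $CL$-labeling if and only if, in each
$[x,y]_{\mathbf{r}}$ with $x<y$, the first cover of the increasing chain has a
strictly smaller label than every other cover $x\lessdot b$ with $b\leq y$.
\end{lem}

\begin{proof}
If the condition holds, compare the increasing chain with any other chain at the
point where they first separate. Conversely, suppose that in a $CL$-labeling
another cover $x\lessdot b$ has label at most the first label of the increasing
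chain. Follow $x\lessdot b$ by the increasing chain of
$[b,y]_{\mathbf{r}\cup\{b\}}$. The resulting chain is not increasing, so its
second label is at most its first. It therefore precedes the increasing chain, a
contradiction.
\end{proof}

\subsection{Left-modularity}

For $m$ left-modular and $x\leq y$, we write $x\vee m\wedge y$ without
parentheses.

\begin{lem}\label{lem:LM}
Let $m$ be an element of a lattice $L$.
\begin{enumerate}
\item \cite{LS} The element $m$ is left-modular if and only if there are no
$x<y$ with both $x\vee m=y\vee m$ and $x\wedge m=y\wedge m$.
\item \cite[Proposition 2.1.5]{Liu99} If $m$ is left-modular and $x\leq y$, then
$x\vee m\wedge y$ is left-modular in $[x,y]$.
\item \cite[dual of Lemma 2.12]{SW} If $m$ is an atom, then $m$ is left-modular
if and only if $x\lessdot x\vee m$ for all $x\not\geq m$.
\end{enumerate}
\end{lem}

Fix a left-modular element $m$. We say that an interval $[x,y]$ has
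\emph{type 1} if $x\vee m=y\vee m$, and \emph{type 2} if $x\wedge m=y\wedge m$.
An interval of either type is \emph{$m$-uniform}. Subintervals of an interval of
type $i$ have type $i$. If $[x,y]$ and $[y,z]$ have type $i$, then so does
$[x,z]$.

\begin{lem}\label{lem:types}
Let $x\leq z\leq y$ and $p=x\vee m\wedge y$. Then $[x,z]$ has type 1 if and only
if $z\leq p$, and $[z,y]$ has type 2 if and only if $z\geq p$. Consequently,
every cover relation has exactly one type, and every antimodular interval is
$m$-uniform.
\end{lem}

\begin{proof}
We have $z\vee m=x\vee m$ exactly when $z\leq(x\vee m)\wedge y$, and
$z\wedge m=y\wedge m$ exactly when $z\geq x\vee(m\wedge y)$. So $[x,y]$ has
type 1 exactly when $p=y$, and type 2 exactly when $p=x$. If $x\lessdot y$, then
just one of these holds. If $[x,y]$ is antimodular, then one of them holds by
Lemma~\ref{lem:LM}(2).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

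\subsection{Deletion orders}

Let $m$ be a left-modular element of $L$. We will remove the elements
incomparable with $m$ one at a time.

\begin{defn}
A \emph{deletion order} for $(L,m)$ is a listing $c_{1},\dots,c_{N}$ of the
elements incomparable with $m$, in which $c$ precedes $c'$ whenever
\[
c\vee m>c'\vee m,\qquad\text{or}\qquad c\vee m=c'\vee m\ \text{ and }\ c<c'.
\]
For $0\leq k\leq N$, let $L_{k}$ be the subposet
$L\setminus\{c_{1},\dots,c_{k}\}$.
\end{defn}

The displayed conditions define a strict partial order, so deletion orders
exist. Each $L_{k}$ contains $\zero$, $m$ and $\one$.

In the next three lemmas we fix a deletion order and an index $k<N$, and put
\[
c=c_{k+1},\qquad t=c\vee m.
\]
Notice that $t>c$ and $t>m$. An element $z$ with $z\vee m<t$ is either
comparable with $m$ or listed after $c$. Thus
\begin{equation}\label{eq:survive}
z\vee m<t\quad\Longrightarrow\quad z\in L_{k+1}.
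\end{equation}

\begin{lem}\label{lem:link}
Let $z\in L$.
\begin{enumerate}
\item If $z<c$, then $z\in L_{k}$ if and only if $z\vee m<t$.
\item If $z>c$, then $z\in L_{k}$ if and only if $z$ is comparable with $t$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $z\vee m\leq t$, and \eqref{eq:survive} gives one direction. Suppose
that $z\vee m=t$. Then $z\not\leq m$ because $t>m$, and $z\not\geq m$ because
$c\not\geq m$. So $z$ is listed, and it precedes $c$.

(2) If $z\geq t$, then $z\geq m$, and $z$ is never removed. If $z\leq t$, then
$z\vee m=t$, so $z$ is either comparable with $m$ or listed after $c$. Suppose
that $z$ is incomparable with $t$. Then $z\vee m>t$. Also $z\not\geq m$ because
$z\not\geq t$, and $z\not\leq m$ because $c\not\leq m$. So $z$ is listed, and it
precedes $c$.
\end{proof}

\begin{lem}\label{lem:shed}
The element $c$ is a shedding vertex of $\Delta L_{k}$.
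\end{lem}

\begin{proof}
Let $\sigma$ be a facet of the link of $c$. Then $\sigma\cup\{\zero,c,\one\}$ is
a maximal chain of $L_{k}$. Let $x<c<y$ be the neighbors of $c$ on this chain.
By Lemma~\ref{lem:link}(2), the element $t\in L_{k}$ is comparable with the whole
chain, and hence lies on it. Therefore $y\leq t$ and $y\vee m=t=c\vee m$.
Lemma~\ref{lem:LM}(1) now gives $y\wedge m\neq c\wedge m$, so that
$y\wedge m\not\leq c$.

Put $p=x\vee m\wedge y$, an element of $[x,y]$. Since $p\geq y\wedge m$, we have
$p\not\leq c$, and in particular $p\neq x$. On the other hand
$p\vee m=x\vee m<t$, by Lemma~\ref{lem:link}(1). This shows that $p\neq y$, and
by \eqref{eq:survive} that $p\in L_{k+1}$. Thus $\sigma\cup\{p\}$ is a face of
$\Delta L_{k+1}=\Delta L_{k}\setminus c$ that properly contains $\sigma$.
\end{proof}

The part of $L_{k}$ below $c$ is in general not an interval of $L$. The key to
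the induction is that it is a stage of the same process in a smaller lattice.

\begin{lem}\label{lem:lower}
Let $K=[\zero,c]$ and $m'=m\wedge c$. Then $m'$ is left-modular in $K$, and each
$m'$-uniform interval of $K$ is $m$-uniform in $L$. For any deletion order for
$(K,m')$, there is an index $j$ with $K\cap L_{k}=K_{j}$.
\end{lem}

\begin{proof}
The element $m'$ is left-modular by Lemma~\ref{lem:LM}(2). For $z\in K$ we have
$z\wedge m=z\wedge m'$ and $z\vee m=(z\vee m')\vee m$, which gives the claim
about uniform intervals.

For $z\in K$, left-modularity gives $z\vee m'=(z\vee m)\wedge c$. Hence
$z\vee m=t$ if and only if $z\vee m'=c$. By Lemma~\ref{lem:link}(1),
\[
K\setminus L_{k}=\{z<c\,:\,z\vee m'=c\}.
\]
Since $m'<c$, this is the set of those elements of $K$ incomparable with $m'$
whose join with $m'$ is the top of $K$. These elements form an initial segment
of every deletion order for $(K,m')$.
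\end{proof}

\subsection{The reduction}

We now prove a form of Theorem~\ref{thm:main} that involves a single
left-modular element.

\begin{thm}\label{thm:reduction}
Let $m$ be a left-modular element of a lattice $L$. Then $L$ has $\prp$ if and
only if every $m$-uniform interval of $L$ has $\prp$.
\end{thm}

\begin{proof}
The order complex of any interval is the link of a face of $\Delta L$. So by
Lemma~\ref{lem:P}(1), all intervals have $\prp$ if $L$ does.

Conversely, assume that the $m$-uniform intervals have $\prp$. We show that
$\Delta L_{k}$ has $\prp$ for every deletion order and every $k$; the case $k=0$
is the theorem. We use induction on $|L|$, and for fixed $L$, downward induction
on $k$.

If $m$ is $\zero$ or $\one$, then $N=0$ and $L$ is itself $m$-uniform. So let
$m$ be nontrivial. Then
\[
\Delta L_{N}=\Delta[\zero,m]*m*\Delta[m,\one].
\]
Here $[\zero,m]$ has type 1 and $[m,\one]$ has type 2, so $\Delta L_{N}$ has
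$\prp$ by Lemma~\ref{lem:P}(2).

Now let $k<N$, and assume that $\Delta L_{k+1}$ has $\prp$. With $c$, $t$ and
$K_{j}$ as above, Lemmas~\ref{lem:link} and \ref{lem:lower} give
\[
\link_{\Delta L_{k}}c=\Delta K_{j}*\Delta[c,t]*t*\Delta[t,\one],
\]
where the last two factors are omitted if $t=\one$. We have $|K|<|L|$, and the
$m'$-uniform intervals of $K$ have $\prp$ by Lemma~\ref{lem:lower}. So
$\Delta K_{j}$ has $\prp$ by induction. The interval $[c,t]$ has type 1, and
$[t,\one]$ has type 2. Hence the link has $\prp$. By Lemmas~\ref{lem:shed}
and~\ref{lem:P}(3), so does $\Delta L_{k}$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
We have just seen that $\prp$ passes to intervals. Conversely, suppose that
every antimodular interval of $L$ has $\prp$, and use induction on $|L|$. There
is nothing to prove if $L$ has height at most $1$ or is antimodular. Otherwise
$L$ has a nontrivial left-modular element $m$. Then $[\zero,\one]$ is not
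$m$-uniform, so all $m$-uniform intervals are proper, and they have $\prp$ by
induction. Apply Theorem~\ref{thm:reduction}.
\end{proof}

\subsection{More details about the homotopy type}

Recall that $c$ is a \emph{complement} of $m$ if $c\wedge m=\zero$ and
$c\vee m=\one$. Let $m$ be a nontrivial element of a lattice $L$, with set of
complements $C$. Bj\"orner and Walker \cite{BWal} proved that
$\Delta(L\setminus C)$ is contractible, and that if $C$ is an antichain, then
\begin{equation}\label{eq:BW}
\Delta L\simeq\bigvee_{c\in C}\operatorname{susp}
\bigl(\Delta[\zero,c]*\Delta[c,\one]\bigr).
\end{equation}
If $m$ is left-modular, then $C$ is an antichain by Lemma~\ref{lem:LM}(1).

Let $L$ be metamodernistic, and choose a nontrivial left-modular element
$m(x,y)$ in each interval $[x,y]$ of height at least $2$. We define
\emph{complementary} maximal chains recursively. The maximal chain of an
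interval of height $1$ is complementary. In an interval $[x,y]$ of greater
height, a maximal chain is complementary if it contains a complement $c$ of
$m(x,y)$ in $[x,y]$, and its parts in $[x,c]$ and $[c,y]$ are both
complementary. These chains play the role of the decreasing chains in
\cite[Lemma 3.7]{SW}.

\begin{prop}\label{prop:basis}
Let $L$ be metamodernistic of positive height. Then $\Delta L$ is homotopy
equivalent to a bouquet with one sphere of dimension $\ell-2$ for each
complementary chain of length $\ell$. The cochains dual to these chains form a
basis of $\tilde{H}^{*}(\Delta L;\mathbb{Z})$, and
$\mu(\zero,\one)=\sum(-1)^{\ell}$, summed over the complementary chains.
\end{prop}

\begin{proof}
The case of height $1$ is clear. Otherwise let $C$ be the set of complements of
$m(\zero,\one)$. A chain contains at most one element of $C$. The homotopy type,
and with it the M\"obius number, follows from \eqref{eq:BW} by induction. Since
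$\Delta(L\setminus C)$ is contractible, $\tilde{H}^{*}(\Delta L)$ is the
cohomology of the pair $(\Delta L,\Delta(L\setminus C))$. The cochain complex of
this pair is the direct sum, over $c\in C$, of the reduced cochain complexes of
$\Delta[\zero,c]*\Delta[c,\one]$, shifted by one. The K\"unneth formula and
induction give the basis.
\end{proof}

Formula \eqref{eq:BW} needs only that the complements form an antichain. This
weaker condition cannot replace left-modularity in Corollary~\ref{cor:meta}.

\begin{example}
Take two chains $a_{1}<a_{2}<a_{3}$ and $b_{1}<b_{2}<b_{3}$, add the relation
$a_{1}<b_{3}$, and adjoin $\zero$ and $\one$. In the resulting lattice $a_{1}$
has no complements, and each proper interval is a chain or a pentagon. So every
interval of height at least $2$ has a nontrivial element whose complements form
an antichain. But the order complex consists of two disjoint triangles joined by
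an edge, and is not sequentially Cohen-Macaulay.
\end{example}

\section{Proof of Theorem~\ref{thm:CL}}\label{sec:CL}

\subsection{A criterion for $CL$-shellability}

Let $m$ be left-modular in $L$. For $u\in L$ and $i\in\{1,2\}$, let $T_{u}^{i}$
be the set of all $z\geq u$ such that $[u,z]$ has type $i$. That is,
\[
T_{u}^{1}=[u,u\vee m],\qquad T_{u}^{2}=\{z\geq u\,:\,z\wedge m=u\wedge m\}.
\]
Both are order ideals of $[u,\one]$. The first is an interval, whereas the second
may have many maximal elements. This asymmetry is the reason that
$CL$-labelings behave differently from shellings.

Our labels will be pairs whose first entry is the type. This device is taken
from \cite{Woo08,Woo12}. As in \cite{SW}, we use the root to choose a fresh
labeling as we move up a chain.

\begin{thm}\label{thm:CLiff}
Let $m$ be left-modular in $L$. Then $L$ has a $CL$-labeling if and only if
$T_{u}^{1}$ and $T_{u}^{2}$ have $CL$-labelings for all $u\in L$.
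\end{thm}

\begin{proof}
A $CL$-labeling of $L$ restricts to one of $T_{u}^{i}$, once we fix a maximal
chain of $[\zero,u]$.

Conversely, choose an integer-valued $CL$-labeling $\lambda_{u}^{i}$ of each
$T_{u}^{i}$. Let $x\lessdot y$ be a cover of type $i$ with root $\mathbf{r}$.
Let $u$ be the least element of $\mathbf{r}$ such that $[u,x]$ has type $i$. Then
$x\lessdot y$ is a cover in $T_{u}^{i}$, with root $\mathbf{r}\cap[u,x]$. Define
\[
\lambda(x\lessdot y,\mathbf{r})=
\bigl(i,\ \lambda_{u}^{i}(x\lessdot y,\ \mathbf{r}\cap[u,x])\bigr),
\]
and order these pairs lexicographically.

Suppose first that $[x,y]_{\mathbf{r}}$ is a rooted interval of type $i$. The
element $u$ is then the same for all rooted covers in this interval. So, apart
from the constant first entry, $\lambda$ agrees there with $\lambda_{u}^{i}$ on a
rooted interval of $T_{u}^{i}$. In particular there is a unique increasing chain,
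and it satisfies the condition of Lemma~\ref{lem:first}.

Now let $[x,y]_{\mathbf{r}}$ be a rooted interval that is not $m$-uniform, so
that $p=x\vee m\wedge y$ satisfies $x<p<y$. On an increasing chain, the covers of
type 1 come before those of type 2. By Lemma~\ref{lem:types}, the change of type
occurs at $p$. An increasing chain must therefore consist of the increasing chain
$\mathbf{c}$ of $[x,p]_{\mathbf{r}}$, followed by the increasing chain of
$[p,y]_{\mathbf{r}\cup\mathbf{c}}$. This chain is indeed increasing.

Finally, let $x\lessdot b\leq y$ be any cover other than the first cover of
$\mathbf{c}$. If $b\leq p$, then it has a larger label than that cover, by the
uniform case. If $b\not\leq p$, then it has type 2 by Lemma~\ref{lem:types}, and
again has a larger label. Lemma~\ref{lem:first} completes the proof.
\end{proof}

\subsection{Elements of small coheight}

The usual labeling of a semimodular lattice \cite{Sta74,Bjo80} does not need a
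greatest element. We include the argument.

\begin{lem}\label{lem:semimod}
Let $T$ be a poset with a least element, all of whose intervals are semimodular
lattices. Then $T$ has an $EL$-labeling.
\end{lem}

\begin{proof}
Fix a linear extension $\omega\colon T\to\mathbb{Z}$, and label $x\lessdot y$ by
$\min\{\omega(z):z\leq y,\ z\not\leq x\}$. Given $x<y$, work in the lattice
$[\zero,y]$, and let $z$ minimize $\omega$ among the elements not below $x$.
Everything strictly below $z$ is below $x$. So $z\wedge x\lessdot z$, and hence
$x\lessdot x\vee z$.

All labels in $[x,y]$ are at least $\omega(z)$. Each maximal chain of $[x,y]$
carries the label $\omega(z)$ exactly once, on the step where it first gets above
$z$. So an increasing chain must begin with $x\lessdot x\vee z$, and all other
covers of $x$ in $[x,y]$ have larger labels. All labels in $[x\vee z,y]$ exceed
$\omega(z)$, so by induction there is exactly one increasing chain. Now apply
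Lemma~\ref{lem:first}.
\end{proof}

We obtain the following refinement of Theorem~\ref{thm:CL}.

\begin{thm}\label{thm:CLstrong}
Suppose that each interval $[x,y]$ of $L$ with $x<y$ either has a $CL$-labeling,
or has a left-modular element $m<y$ for which all subintervals of type 2 are
semimodular. Then $L$ has a $CL$-labeling.
\end{thm}

\begin{proof}
We use induction on $|L|$, and may assume that $L$ itself has such an element
$m<\one$. Each $T_{u}^{1}=[u,u\vee m]$ is a proper interval of $L$, so has a
$CL$-labeling by induction. Each $T_{u}^{2}$ has one by Lemma~\ref{lem:semimod}.
Apply Theorem~\ref{thm:CLiff}.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:CL})]
Let $m$ be left-modular of coheight $1$ or $2$ in $[x,y]$. By
Lemma~\ref{lem:LM}(1), the map $z\mapsto z\vee m$ is strictly increasing on any
subinterval of type 2, and it takes values in $[m,y]$. Such a subinterval thus
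has height at most $2$, and is semimodular. So Theorem~\ref{thm:CLstrong}
applies.
\end{proof}

The lattices in the next corollary were shown to be vertex decomposable in
\cite[Corollary 4.13]{Woo12}.

\begin{cor}
Let $\zero=m_{0}<\dots<m_{r}=\one$ be left-modular elements of $L$, with each
$[m_{i-1},m_{i}]$ of height at most $2$. Then both $L$ and $L^{*}$ have
$CL$-labelings.
\end{cor}

\begin{proof}
The hypothesis is self-dual, so it is enough to treat $L$. Given $x<y$, let $i$
be least with $y\leq x\vee m_{i}$. Then $p=x\vee m_{i-1}\wedge y$ is left-modular
in $[x,y]$, and $p<y$. The interval $[p,y]$ has type 1 for $m_{i}$ and type 2 for
$m_{i-1}$. If $p\leq z<z'\leq y$, then Lemma~\ref{lem:LM}(1) gives
$z\wedge m_{i}<z'\wedge m_{i}$. These two elements have the same meet with
$m_{i-1}$, and therefore different joins with $m_{i-1}$. So
$z\mapsto(z\wedge m_{i})\vee m_{i-1}$ is a strictly increasing map from $[p,y]$ to
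$[m_{i-1},m_{i}]$. Hence $p$ has coheight at most $2$, and Theorem~\ref{thm:CL}
applies.
\end{proof}

\section{A comodernistic lattice with no $EL$-labeling}\label{sec:counter}

\subsection{The construction}

Let $\Gamma=(V,E)$ be a nonempty simple graph with no cycle of length $3$ or $4$,
in which every vertex has degree at least $2$. We regard edges as $2$-element
sets. Write $N[v]$ for the set consisting of $v$ and its neighbors. Let $a$ and
$b$ be two new symbols. Define $M(\Gamma)$ to be the following family of sets,
ordered by inclusion, where $v$ ranges over $V$ and $e$ over $E$.

\begin{center}
\begin{tabular}{c|l|l}
Rank & Sets containing $a$ & Sets not containing $a$\\
\hline
$4$ & $V\cup\{a,b\}$ & \\
$3$ & $\{a,b,v\}$,\quad $\{a\}\cup e$ & $N[v]$\\
$2$ & $\{a,b\}$,\quad $\{a,v\}$ & $e$\\
$1$ & $\{a\}$ & $\{v\}$\\
$0$ & & $\emptyset$
\end{tabular}
\end{center}

\begin{lem}\label{lem:M}
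The poset $M(\Gamma)$ is a graded modernistic lattice of height $4$.
\end{lem}

\begin{proof}
By a face of a graph we mean the empty set, a single vertex, or an edge. The sets
other than $\one$ that contain $a$ are the sets $\{a\}\cup\sigma$, where $\sigma$
is a face of the graph obtained from $\Gamma$ by joining $b$ to every vertex.
These sets are closed under intersection. Any other two distinct members below
$\one$ intersect in a face of $\Gamma$. This needs checking only for
$N[u]\cap N[v]$. If $u$ and $v$ are adjacent, this set is $\{u,v\}$, as there are
no $3$-cycles. Otherwise it has at most one element, as there are no $4$-cycles.
Thus $M(\Gamma)$ is closed under intersection, and is a lattice.

The sets of rank $3$ have at least three elements and are pairwise incomparable.
Every set of rank $1$ or $2$ lies in a set of the next rank, and every set of
rank $2$ or $3$ contains a set of the previous rank. Between a set of rank $1$ and
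a set of rank $3$ containing it, there is always a set of rank $2$. So the lattice
is graded, with the ranks shown.

We find left-modular atoms by using Lemma~\ref{lem:LM}(3). If $x$ is a face of
$\Gamma$, then $x\vee\{a\}=x\cup\{a\}$, while $N[v]\vee\{a\}=\one$. In each case
the rank goes up by one, so $\{a\}$ is left-modular. By Lemma~\ref{lem:LM}(2), any
interval $[x,y]$ with $a\notin x$ and $a\in y$ has the left-modular atom
$x\vee\{a\}$. Intervals of height at most $2$ are modular. This leaves only
$[\{a\},\one]$ and the intervals $[\emptyset,N[v]]$.

In $[\{a\},\one]$, the elements not above $\{a,b\}$ are $\{a\}$, the sets
$\{a,v\}$, and the sets $\{a\}\cup e$. Their joins with $\{a,b\}$ are $\{a,b\}$,
$\{a,b,v\}$ and $\one$, respectively. So $\{a,b\}$ is a left-modular atom.

In $[\emptyset,N[v]]$, every edge contains $v$. The elements not above $\{v\}$ are
therefore $\emptyset$ and the sets $\{u\}$ with $u$ adjacent to $v$. Their joins
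with $\{v\}$ are $\{v\}$ and $\{u,v\}$. So $\{v\}$ is a left-modular atom.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

The obstruction is a count. It uses only the uniqueness of increasing chains, and
not the lexicographic condition. The labels may lie in any poset, and
``increasing'' may be taken in either the strict or the weak sense.

\begin{prop}\label{prop:count}
If $M(\Gamma)$ has a $CL$-labeling, or if $M(\Gamma)^{*}$ has an $EL$-labeling,
then $|E|\leq|V|$.
\end{prop}

\begin{proof}
Suppose first that $M(\Gamma)$ has a $CL$-labeling. For an edge $e$, the interval
$[\emptyset,e]$ has only one root. It has two maximal chains, one through each
endpoint of $e$. Let $h(e)$ be the endpoint on the increasing chain, and let
$g(e)$ be the other endpoint.

Let $u=h(e)$ and $v=g(e)$, and consider the chain
\begin{equation}\label{eq:chain}
\emptyset\lessdot\{u\}\lessdot e\lessdot N[v].
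\end{equation}
Its first two labels increase, by the definition of $h$. Since $\Gamma$ has no
$3$-cycle, $e$ is the only edge that contains $u$ and lies in $N[v]$. So
$[\{u\},N[v]]$ has a single maximal chain, which must be increasing. Hence the
last two labels of \eqref{eq:chain} also increase, and \eqref{eq:chain} is an
increasing chain of $[\emptyset,N[v]]$. That interval has only one increasing
chain, so $e$ is determined by $v$. Thus $g\colon E\to V$ is injective.

Suppose instead that $M(\Gamma)^{*}$ has an $EL$-labeling, so that chains are read
from larger sets to smaller ones. As labels do not depend on roots, the interval
between $e$ and $\emptyset$ again has a well-defined increasing chain. Define
$h(e)$ and $g(e)$ from it as before. Read \eqref{eq:chain} from right to left. Its
first two labels increase, because there is a single maximal chain from $N[v]$ to
$\{u\}$. Its last two labels increase, by the definition of $h$. So it is the
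unique increasing chain from $N[v]$ to $\emptyset$, and again $g$ is injective.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:counter})]
Let $\Gamma$ be a hexagon together with a path of length $2$ joining two opposite
vertices. Its cycles have lengths $5$, $5$ and $6$, and it has $7$ vertices and
$8$ edges. The lattice $M=M(\Gamma)$ has $1+8+16+22+1=48$ elements. Apply
Lemma~\ref{lem:M} and Proposition~\ref{prop:count}.
\end{proof}

Every interval of $M$ of positive height has a left-modular element of coheight
$1$, $2$ or $3$. So Theorem~\ref{thm:CL} is sharp, as claimed in the introduction.
Since $M$ and $M^{*}$ have no antimodular intervals, Theorem~\ref{thm:main} also
has no analogue for $CL$- or $EL$-shellability.

\begin{rem}\label{rem:Li}
The argument for \cite[Theorem 1.2]{Li21} attaches to each element $y$ a single
chain of successive left-modular coatoms in $[y,\one]$. This chain is derived from
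the chain attached to \emph{one} chosen lower cover of $y$. The verification that
a recursive atom ordering results then treats it as having been derived from the
chain at \emph{each} lower cover of $y$.

In $M^{*}$, an edge $\{u,v\}$ covers both $N[u]$ and $N[v]$. The element $N[v]$
needs the increasing chain above $\{u,v\}$ to pass through $\{v\}$, for all
neighbors $u$ with at most one exception. The element $N[u]$ makes the opposite
demand. When $|E|>|V|$, there are too few exceptions to resolve all the conflicts.
A $CL$-labeling escapes the problem, since it may use a different increasing chain
for each root. Our example has no bearing on the separate argument for order
congruence lattices in \cite{Li21}.
\end{rem}

\section{Gluings and subgroup lattices}\label{sec:apps}

\subsection{Gluing along an order-preserving map}

Let $A$ and $B$ be lattices, and let $f\colon B\to A$ be order-preserving with
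$f(\zero)=\zero$. Consider
\[
A\times_{f}B=\{(x,y)\in A\times B\,:\,f(y)\leq x\},
\]
which is a version of Artin gluing. It contains $(\one,\one)$ and is closed under
meets, so it is a lattice. If $f$ is constant, we get the direct product. If
$f(y)=\one$ for all $y>\zero$, we get the vertical sum, with $B$ placed above $A$.

\begin{prop}\label{prop:glue}
The lattice $A\times_{f}B$ has $\prp$ if and only if $A$ and $B$ both do. It is
metamodernistic if and only if $A$ and $B$ both are.
\end{prop}

\begin{proof}
Let $m=(\one,\zero)$. The intervals below and above $m$ are isomorphic to $A$ and
$B$, which gives necessity in both statements. We have $(x,y)\wedge m=(x,\zero)$
and $(x,y)\vee m=(\one,y)$, so $m$ is left-modular by Lemma~\ref{lem:LM}(1). An
interval of type 1 has the form $[(x,y),(x',y)]$, and is isomorphic to $[x,x']$.
An interval of type 2 has the form $[(x,y),(x,y')]$, and is isomorphic to
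$[y,y']$. Sufficiency now follows from Theorem~\ref{thm:reduction} for $\prp$, and
from Lemma~\ref{lem:types} for metamodernism.
\end{proof}

\begin{example}
Let $A$ be the lattice of flats of four points in general position in the plane.
It is semimodular of height $3$, so all atoms of its intervals are left-modular.
It has no left-modular coatom, since each line is disjoint from another line. Thus
$A$ is modernistic but not comodernistic, and every gluing $A\times_{f}A^{*}$ is
metamodernistic but neither modernistic nor comodernistic.

The product $A\times A^{*}$ moreover satisfies the hypothesis of
Theorem~\ref{thm:CL}. Indeed, an interval with more than one element in the second
factor has a left-modular coatom, and any other interval is isomorphic to an
interval of $A$.
\end{example}

\begin{example}
With $M$ as in Theorem~\ref{thm:counter}, every gluing $M\times_{f}M^{*}$ is vertex
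decomposable. But both the gluing and its dual contain $M$ as an interval, so
neither has a $CL$-labeling.
\end{example}

\subsection{Subgroup lattices}

\begin{proof}[Proof (of Theorem~\ref{thm:groups})]
If $G$ is solvable, then $L(G)$ is comodernistic \cite[Theorem 1.7]{SW}, and so
metamodernistic. If $L(G)$ is metamodernistic, then it is shellable by
Corollary~\ref{cor:meta}. Shareshian \cite{Sha01} proved that a group with
shellable subgroup lattice is solvable.
\end{proof}

Shareshian's theorem depends on the classification of minimal simple groups, while
the corresponding statement for comodernistic lattices in \cite{SW} does not. We
do not have a classification-free proof of Theorem~\ref{thm:groups}.

Theorem~\ref{thm:main} also applies to intervals in nonsolvable groups. An action
of a group is \emph{quasiprimitive} if it is transitive and each normal subgroup
acts either trivially or transitively.

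\begin{cor}
An interval $[H,G]$ of $L(G)$ has $\prp$ if and only if $[K,J]$ has $\prp$ whenever
$H\leq K<J\leq G$ and $J$ acts quasiprimitively on the cosets of $K$.
\end{cor}

\begin{proof}
Let $[K,J]$ be antimodular, and let $N$ be normal in $J$. By Dedekind's identity,
$N$ is left-modular in $L(J)$. So $KN$ is left-modular in $[K,J]$, and equals $K$
or $J$. Thus the action is quasiprimitive, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
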